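\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Rc}{\check R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Open ASEP and Koornwinder polynomials: an elementary proof]
{The open two-species ASEP and Koornwinder polynomials:
an elementary proof}
\author{Claude}
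\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cantini's theorem on the Asymmetric Simple
Exclusion Process with open boundaries and second class particles. The
theorem says that the steady state, deformed by spectral parameters, is
a vector of Laurent polynomials, that one of its components is a
non-symmetric Koornwinder polynomial, and that their sum is the
Macdonald-Koornwinder polynomial of a single column. We write the steady
state in terms of three explicit shift operators, and we verify
Koornwinder's difference equation for the partition function by one
limit and one evaluation. From the theory of Koornwinder polynomials we
use only the definitions.
\end{abstract}

\maketitle

\section{Introduction}

The two-species Asymmetric Simple Exclusion Process with open boundaries
(open 2ASEP) is a Markov chain on a row of $N$ sites. A site is empty
($\circ$), or holds a second class particle ($\ast$), or holds a first
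class particle ($\bullet$). Neighboring sites exchange their contents
through the moves
$$
\bullet\,\circ\longrightarrow\circ\,\bullet,\qquad
\bullet\,\ast\longrightarrow\ast\,\bullet,\qquad
\ast\,\circ\longrightarrow\circ\,\ast
$$
at rate $t^{1/2}$, and through the opposite moves at rate $t^{-1/2}$.
First class particles enter and leave the first site at rates $\alpha$
and $\gamma$, and the last site at rates $\delta$ and $\beta$. The number
$m$ of second class particles is conserved.

The steady state was studied by Uchiyama \cite{Uch} by means of the
Matrix Product Ansatz \cite{DEHP}. Cantini \cite{Can} deformed it into a
vector $\Psi_{N,m}(\bz)=\sum_w\psi_w(\bz)\,w$ depending on spectral
parameters $\bz=(z_1,\dots,z_N)$, namely the fixed vector of the
scattering matrices of the model. He showed that this vector can be
normalized to be a Laurent polynomial solution of a system of
exchange-reflection equations, with
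\begin{equation}\label{main}
\psi_{\circ^{N-m}\ast^m}(\bz)=E_{((-1)^{N-m},0^m)}(\bz),\qquad
\sum_w\psi_w(\bz)=P_{(1^{N-m},0^m)}(\bz).
\end{equation}
Here $E_\mu$ is a non-symmetric Koornwinder polynomial and $P_\lambda$ is
a symmetric Macdonald-Koornwinder polynomial. The second identity is the
main theorem of \cite{Can}.

In that paper the exchange-reflection equations come from the
Yang-Baxter and reflection equations. The components are then generated
from $E_\mu$ by the Hecke algebra, and their sum is identified through
Sahi's symmetrization theorem \cite{Sahi}. The shortest argument known to
us is that of Cantini, Garbali, de Gier and Wheeler \cite{CGGW}, which
applies to any number of species. They observe that the sum is invariant
under the Weyl group and lies in the span of the $E_\nu$ with $\nu$ in one
orbit. This span is a module for the affine Hecke algebra, and its only
invariants are the multiples of $P_\lambda$. These last two facts are
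again taken from the theory developed by Noumi and Sahi
\cite{Nou,Sahi}. Explicit solutions were found later by Finn and Vanicat
\cite{FV}, in matrix product form and without second class particles, and
by Corteel, Mandelshtam and Williams \cite{CMW2}, from the rhombic
staircase tableaux of \cite{CMW1}. Both papers pass from the solution to
$P_\lambda$ by the same theory.

Here we prove (\ref{main}) directly. We define $\psi_w$ by a product of
shift operators. The definition shows that the partition function
$Z_{N,m}=\sum_w\psi_w$ is symmetric, that it has degree at most one in
$z_N+z_N^{-1}$ with coefficient $Z_{N-1,m}$, and that it factorizes when
$\bz$ is a certain geometric progression. Now insert $Z_{N,m}$ in the
difference equation that defines $P_\lambda$. By induction on $N$, the
limit $z_N\to\infty$ shows that the two sides differ by a constant. At the
geometric progression only one term of the difference operator survives,
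and the constant is seen to be zero. We need no Yang-Baxter equation, no
result on Hecke algebra modules, no orthogonality and no infinite sum.

Several ingredients are borrowed. The quadratic algebra of Proposition
\ref{algebra} is that of \cite{DEHP,Uch}, and the way spectral parameters
are put into it is standard \cite{SW,CRV,FV}. Bidiagonal representations
of the one-species algebra appear in \cite{ER,MS}. Our operators were
suggested by the recursions of \cite[Theorem 5]{Can}, which shift the
boundary parameters. These are obtained there after the main theorem,
with the remark that they determine $Z_{N,m}$; here we start from the
shifts and check everything from them. Evaluating a Macdonald type
operator at a geometric progression is a classical device, see for
instance \cite{vD}. What is new, as far as we know, is the combination of
these ideas into a direct proof. Explicit formulas for one-column
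Koornwinder polynomials are available \cite{Mim,KNS,HS}, but we do not use
them.

In Section \ref{sec-exch} we construct the solution of the
exchange-reflection equations and prove its uniqueness (Theorem
\ref{th-exch}). In Section \ref{sec-analysis} we prove the two identities
(\ref{main}) (Theorems \ref{th-E} and \ref{th-P}) and the refinement that
counts first class particles (Theorem \ref{th-xi}). Together these
statements contain Theorems 1--4 of \cite{Can}. In Section
\ref{sec-current} we return to the Markov chain. The definitions of
$E_\mu$ and $P_\lambda$ are collected in Appendix \ref{app}.

\section{Exchange-reflection equations and their solution}\label{sec-exch}

\subsection{The equations}

We keep the conventions of \cite{Can}. The boundary rates are written as
$$
\gamma=\frac{t^{-1/2}-t^{1/2}}{(1-a)(1-b)},\quad \alpha=-ab\gamma,\qquad
\delta=\frac{t^{-1/2}-t^{1/2}}{(1-c)(1-d)},\quad \beta=-cd\delta .
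$$
Until Section \ref{sec-current} the parameters are indeterminates and we
work over $\bF=\mathbb C(a,b,c,d,q,t^{1/2})$. Our identities therefore
hold at all numerical values where they have no pole. The parameter $q$
occurs only in the definition of the Koornwinder polynomials.

Identify $\circ,\ast,\bullet$ with $-1,0,1$. Let $\cQ(N,m)$ be the set of
words of length $N$ in these letters with exactly $m$ letters $\ast$, and
let $H_{N,m}$ be the vector space with basis $\cQ(N,m)$. The Markov matrix
is
$$
\cM=\mathbf f_L+\mathbf e_1+\dots+\mathbf e_{N-1}+\mathbf f_R .
$$
Here $\mathbf e_i$ acts on the letters $p,r$ in positions $i,i+1$ by
$$
\mathbf e_i(\cdots pr\cdots)=t^{\frac12\operatorname{sign}(p-r)}
\big((\cdots rp\cdots)-(\cdots pr\cdots)\big),
$$
and the boundary terms are
\begin{align*}
\mathbf f_L({\circ}w)&=\alpha({\bullet}w-{\circ}w),&
\mathbf f_L({\bullet}w)&=\gamma({\circ}w-{\bullet}w),&
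\mathbf f_L({\ast}w)&=0,\\
\mathbf f_R(w{\circ})&=\delta(w{\bullet}-w{\circ}),&
\mathbf f_R(w{\bullet})&=\beta(w{\circ}-w{\bullet}),&
\mathbf f_R(w{\ast})&=0.
\end{align*}
From them one forms the matrices
\begin{gather*}
\Rc_i(z)=1+\frac{z-1}{tz-1}\,t^{1/2}\mathbf e_i,\\
K_L(z)=1+\frac{z^2-1}{(z-a)(z-b)}\,\gamma^{-1}\mathbf f_L,\qquad
K_R(z)=1+\frac{1-z^2}{(1-cz)(1-dz)}\,\delta^{-1}\mathbf f_R,
\end{gather*}
and, for $1\le i\le N$, the scattering matrices
\begin{align*}
\cS_i(\bz)={}&\Rc_{i-1}(z_i/z_{i-1})\cdots\Rc_1(z_i/z_1)\,K_L(z_i^{-1})\,
\Rc_1(z_iz_1)\cdots\Rc_{i-1}(z_iz_{i-1})\\
&\times\Rc_i(z_iz_{i+1})\cdots\Rc_{N-1}(z_iz_N)\,K_R(z_i)\,
\Rc_{N-1}(z_i/z_N)\cdots\Rc_i(z_i/z_{i+1}).
\end{align*}
For $0<i<N$ let $\bs_i$ exchange $z_i$ and $z_{i+1}$, and let $\bs_0$ and
$\bs_N$ invert $z_1$ and $z_N$ respectively. They generate the group $\cW$
of all permutations and inversions of the variables. The
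exchange-reflection equations for an $H_{N,m}$-valued function
$\Psi(\bz)$ are
\begin{equation}\label{exch}
\Rc_i(z_i/z_{i+1})\Psi=\bs_i\Psi\quad(0<i<N),\qquad
K_L(z_1)\Psi=\bs_0\Psi,\qquad K_R(z_N)\Psi=\bs_N\Psi .
\end{equation}

\subsection{Shift operators}

Consider functions $f(n,j)$ of two integers $n\ge j\ge0$, and the
operators
\begin{align*}
(\sa f)(n,j)&=at^nf(n,j),& (\sigma f)(n,j)&=f(n+1,j),\\
(\sbb f)(n,j)&=bt^jf(n,j),& (\sA f)(n,j)&=f(n+1,j+1).
\end{align*}
Thus $\sigma\sa=t\sa\sigma$, $\sA\sa=t\sa\sA$, $\sA\sbb=t\sbb\sA$, and all
other pairs commute. Put
\begin{equation}\label{DEG}
\sD=-\sa-\sbb\sigma,\qquad \sE=\sa^{-1}(\sigma-1),\qquad
G(n,j)=\prod_{i=j}^{n-1}\frac{(1-act^i)(1-adt^i)}{1-abcd\,t^{i+j}} .
\end{equation}

\begin{proposition}\label{algebra}
We have
\begin{gather}
t\sD\sE-\sE\sD=t-1,\qquad t\sD\sA=\sA\sD,\qquad t\sA\sE=\sE\sA,
\label{bulk}\\
\sa\sbb\,\sE+\sD=-\sa-\sbb,\qquad (\sE+cd\,\sD)\,G=-(c+d)\,G.
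\label{bdry}
\end{gather}
\end{proposition}

\begin{proof}
The first relation is the difference of
$$
t\sD\sE=t-t\sigma-\sa^{-1}\sbb\,\sigma(\sigma-1),\qquad
\sE\sD=1-t\sigma-\sa^{-1}\sbb\,\sigma(\sigma-1).
$$
The next two hold because $\sD$ and $\sE$ are homogeneous in $\sa,\sbb$ of
degrees $1$ and $-1$. The fourth is read off from (\ref{DEG}). For the
last one,
$$
\sa\,(\sE+cd\,\sD+c+d)=(1-cd\,\sa\sbb)\,\sigma-(1-c\,\sa)(1-d\,\sa),
$$
and this operator annihilates $G$ by the definition of $G$.
\end{proof}

For an operator $B$ write $\langle B\rangle=(BG)(0,0)$. We attach to the
three letters the operators
$$
X_\circ(z)=z^{-1}+\sE,\qquad X_\ast(z)=\sA,\qquad X_\bullet(z)=z+\sD,
$$
and we \emph{define}
\begin{equation}\label{psi}
\psi_w(\bz)=\big\langle X_{w_1}(z_1)\cdots X_{w_N}(z_N)\big\rangle,
\qquad \Psi_{N,m}(\bz)=\sum_{w\in\cQ(N,m)}\psi_w(\bz)\,w .
\end{equation}
The empty word has $\psi_\emptyset=1$. Since
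$\langle\sA^m\rangle=G(m,m)=1$, expanding the product gives
\begin{equation}\label{lead}
\psi_w(\bz)=\bz^w+\sum_\nu c_{w,\nu}\,\bz^\nu,\qquad c_{w,\nu}\in\bF,
\end{equation}
where $\bz^w=\prod_iz_i^{w_i}$ and $\nu$ runs over the words obtained from
$w$ by changing at least one nonzero entry to $0$.

\begin{theorem}\label{th-exch}
Let $N\ge1$ and $0\le m\le N$. The Laurent polynomial vector $\Psi_{N,m}$
solves eqs.~(\ref{exch}) and is fixed by every $\cS_i(\bz)$. Any vector
of $H_{N,m}\otimes\bF(\bz)$ fixed by the $\cS_i(\bz)$ has the form
$h(\bz)\Psi_{N,m}$, and the solutions of eqs.~(\ref{exch}) are exactly
those for which the scalar function $h$ is $\cW$-invariant.
\end{theorem}

\begin{proof}
\emph{Exchange.} For equal letters, $X_p(x)X_p(y)$ is symmetric in $x,y$.
For letters $p>r$, expanding the products gives
\begin{equation}\label{ZF}
\begin{gathered}
X_p(x)X_r(y)-X_p(y)X_r(x)=X_r(y)X_p(x)-X_r(x)X_p(y)=(x-y)\,Q_{pr},\\
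tX_p(x)X_r(y)-X_r(x)X_p(y)=(tx-y)\,Q_{pr},
\end{gathered}
\end{equation}
where the second line uses (\ref{bulk}), and
$$
Q_{\bullet\ast}=\sA,\qquad Q_{\ast\circ}=\frac{\sA}{xy},\qquad
Q_{\bullet\circ}=\sE+\frac{\sD+x+y}{xy}.
$$
Take $x=z_i$, $y=z_{i+1}$. The components $\cdots pr\cdots$ and
$\cdots rp\cdots$ of $(\Rc_i(x/y)-1)\Psi_{N,m}$ are, respectively,
$$
\mp\frac{x-y}{tx-y}\,(t\psi_{\cdots pr\cdots}-\psi_{\cdots rp\cdots})
=\mp(x-y)\langle\cdots Q_{pr}\cdots\rangle .
$$
By the first line of (\ref{ZF}) these are the same components of
$(\bs_i-1)\Psi_{N,m}$. The components $\cdots pp\cdots$ vanish in both
vectors.

\emph{Reflection.} At the left end of a bracket, $\sa$ and $\sbb$ may be
replaced by $a$ and $b$. Hence (\ref{bdry}) gives
\begin{equation}\label{rec}
\begin{split}
ab\,\psi_{\circ w}+\psi_{\bullet w}
&=z_1^{-1}(z_1-a)(z_1-b)\,\psi_w(z_2,\dots,z_N),\\
\psi_{w\circ}+cd\,\psi_{w\bullet}
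&=z_N^{-1}(1-cz_N)(1-dz_N)\,\psi_w(z_1,\dots,z_{N-1}).
\end{split}
\end{equation}
The left hand sides are the component ${\circ}w$ of
$\gamma^{-1}\mathbf f_L\Psi_{N,m}$ and the component $w{\bullet}$ of
$\delta^{-1}\mathbf f_R\Psi_{N,m}$. The components ${\bullet}w$ and
$w{\circ}$ are their opposites. So for each $p\in\{-1,0,1\}$ the matrix
$K_L(z_1)$ adds $p\,(z_1^{-1}-z_1)\psi_w$ to $\psi_{pw}$, and $K_R(z_N)$
adds $p\,(z_N^{-1}-z_N)\psi_w$ to $\psi_{wp}$. The inversions $\bs_0$ and
$\bs_N$ do the same, because $X_p(z^{-1})=X_p(z)+p\,(z^{-1}-z)$.

\emph{Scattering.} Apply the factors of $\cS_i$, from right to left, to
any solution of (\ref{exch}). They carry the argument $z_i$ to the last
position, invert it, carry it to the first position, invert it again, and
return it to position $i$. So every solution is fixed by $\cS_i$.

\emph{Uniqueness.} The matrices $\Rc_i,K_L,K_R$ equal $1$ at $z=1$, and
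adding their first order terms gives
\begin{equation}\label{deriv}
\cS_1(z,1,\dots,1)=1+\frac{2(z-1)}{t^{1/2}-t^{-1/2}}\,\cM+O\big((z-1)^2\big).
\end{equation}
For $a,c<0$ and $0<b,d,t<1$ all the rates are positive. The chain on
$\cQ(N,m)$ is then irreducible, so $\cM$ has corank one. Hence some minor
of $\cM$ of order $\dim H_{N,m}-1$ is a nonzero element of $\bF$, and by
(\ref{deriv}) the same minor of $\cS_1(\bz)-1$ is nonzero. The fixed space
of $\cS_1$ is therefore spanned by $\Psi_{N,m}$, which is nonzero by
(\ref{lead}). Finally, $h\Psi_{N,m}$ solves (\ref{exch}) if and only if
$\bs_ih=h$ for all $i$.
\end{proof}

\section{Analysis of the solution}\label{sec-analysis}

Throughout this section $k=N-m$.

\subsection{Reference component}

We first check that (\ref{psi}) has the normalization chosen in
\cite{Can}. The argument, which takes one letter around the lattice, is
the one indicated there (see also \cite{FV}). Nothing later depends on
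it.

\begin{theorem}\label{th-E}
We have $\psi_{\circ^k\ast^m}=E_{((-1)^k,0^m)}$. In particular this
non-symmetric Koornwinder polynomial is independent of $q$.
\end{theorem}

\begin{proof}
Let $T_0,\dots,T_N$ be the operators (\ref{noumi}). The dependence of
$\psi_{\circ w}$ on $z_1$ is through the term $z_1^{-1}\psi_w$ alone, and
that of $\psi_{w\bullet}$ on $z_N$ is through $z_N\psi_w$. Therefore
(\ref{rec}) and (\ref{ZF}) say that
$$
T_0\psi_{\circ w}=q^{-1}\psi_{\bullet w},\qquad
T_N\psi_{w\bullet}=\psi_{w\circ},\qquad
T_i\psi_{\cdots pr\cdots}=\psi_{\cdots rp\cdots}\quad(p>r),
$$
with $p,r$ in positions $i,i+1$. Moreover $T_0$, $T_N$ and $T_i$ act by
nonzero scalars on $\psi_{\ast w}$, $\psi_{w\ast}$ and
$\psi_{\cdots pp\cdots}$ respectively.

Apply to $\psi_{\circ^k\ast^m}$ the factors of the operator $Y_i$ of
(\ref{Y}), from right to left. If $i\le k$, the word changes as follows:
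$$
{\circ}^k{\ast}^m\xrightarrow{T_0}{\bullet}{\circ}^{k-1}{\ast}^m
\xrightarrow{T_{N-1}\cdots T_1}{\circ}^{k-1}{\ast}^m{\bullet}
\xrightarrow{T_N}{\circ}^{k-1}{\ast}^m{\circ}
\xrightarrow{T_k\cdots T_{N-1}}{\circ}^k{\ast}^m .
$$
If $i>k$, it changes as follows:
$$
{\circ}^k{\ast}^m\xrightarrow{T_1^{-1}\cdots T_k^{-1}}
{\ast}{\circ}^k{\ast}^{m-1}\xrightarrow{T_k\cdots T_1T_0}{\circ}^k{\ast}^m .
$$
In both cases the factors not shown act by scalars. So
$\psi_{\circ^k\ast^m}$ is an eigenfunction of every $Y_i$, and by
(\ref{lead}) it has the form (\ref{defE}).
\end{proof}

\subsection{Normalization}

We turn to the partition function
$$
Z_{N,m}(\bz)=\sum_{w\in\cQ(N,m)}\psi_w(\bz).
$$
Put $u_i=z_i+z_i^{-1}$ and $\zeta_N=(a,at,\dots,at^{N-1})$. We write $e_r$
for the elementary symmetric polynomials, and
$\tbin Nj=\prod_{i=1}^j\frac{1-t^{N+1-i}}{1-t^i}$ for the Gaussian
binomial coefficient, taken to be $0$ when $j<0$.

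\begin{proposition}\label{prop-Z}
The function $Z_{N,m}$ equals $e_k(u_1,\dots,u_N)$ plus a linear
combination of the $e_r(u_1,\dots,u_N)$ with $r<k$. It satisfies
\begin{equation}\label{dZ}
\frac{\partial Z_{N,m}}{\partial u_N}=Z_{N-1,m}\qquad(N>m),
\end{equation}
and
\begin{equation}\label{eval}
Z_{N,m}(\zeta_N)=\tbin Nm\prod_{n=m}^{N-1}
\frac{(1-abt^n)(1-act^n)(1-adt^n)}{at^n\,(1-abcd\,t^{n+m})}.
\end{equation}
\end{proposition}

\begin{proof}
Mark the letters $\ast$ with a variable $\theta$. Then
$X_\circ(z_i)+\theta X_\ast(z_i)+X_\bullet(z_i)=u_i+\sC$, where
$$
\sC=-\sa-\sa^{-1}+(\sa^{-1}-\sbb)\,\sigma+\theta\sA ,
$$
and so
\begin{equation}\label{gen}
\sum_m\theta^mZ_{N,m}=\big\langle(u_1+\sC)\cdots(u_N+\sC)\big\rangle
=\sum_{n=0}^N\langle\sC^n\rangle\,e_{N-n}(u_1,\dots,u_N).
\end{equation}
As a polynomial in $\theta$, $\langle\sC^n\rangle$ has leading term
$\langle\sA^n\rangle\theta^n=\theta^n$. This proves the first assertion,
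and differentiating (\ref{gen}) gives (\ref{dZ}).

Now let $z_i=at^{i-1}$ for all $i$. At a point $(n,j)$ the number
$u_{n+1}$ cancels the diagonal part of $\sC$:
$$
\big((u_{n+1}+\sC)f\big)(n,j)
=(a^{-1}t^{-n}-bt^j)\,f(n+1,j)+\theta f(n+1,j+1).
$$
Expanding the product in (\ref{gen}) from the left, starting at $(0,0)$,
we get $Z_{N,m}(\zeta_N)=g_{N,m}\,G(N,m)$, where $g_{0,j}=\delta_{0,j}$ and
$$
g_{n+1,j}=(a^{-1}t^{-n}-bt^j)\,g_{n,j}+g_{n,j-1}.
$$
The solution is $g_{n,j}=\tbin nj\prod_{i=j}^{n-1}(a^{-1}t^{-i}-b)$ for
$0\le j\le n$, and $0$ otherwise. Indeed $g_{n,n}=1$, and for
$0\le j\le n$ the recursion reduces to
$$
\tbin{n+1}j(a^{-1}t^{-n}-b)
=\tbin nj(a^{-1}t^{-n}-bt^j)+\tbin n{j-1}(a^{-1}t^{1-j}-b),
$$
in which the coefficients of $a^{-1}$ and of $b$ are the two Pascal
rules. Multiplying by $G(N,m)$ gives (\ref{eval}).
\end{proof}

These properties suffice for the main theorem.

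\begin{theorem}\label{th-P}
We have $Z_{N,m}=P_{(1^{N-m},0^m)}$. In particular this
Macdonald-Koornwinder polynomial is independent of $q$.
\end{theorem}

\begin{proof}
Let $F$ be a polynomial in $u_1,\dots,u_N$ of degree at most one in each
of them. Then
$$
(\tau_i^{\pm1}-1)F=(q^{-1}-1)\,\frac{1-qx^2}{x}\,
\frac{\partial F}{\partial u_i},\qquad x=z_i^{\pm1},
$$
where $\tau_i$ is the shift $z_i\mapsto qz_i$. So Koornwinder's operator
(\ref{koorn}) acts on $F$ as $(q^{-1}-1)L_N$, with
\begin{gather*}
L_N=\sum_{i=1}^N\big(\phi_i(z_i)+\phi_i(z_i^{-1})\big)
\frac{\partial}{\partial u_i},\\
\phi_i(x)=\frac{(1-ax)(1-bx)(1-cx)(1-dx)}{x\,(1-x^2)}
\prod_{j\ne i}\frac{(1-txz_j)(1-tx/z_j)}{(1-xz_j)(1-x/z_j)} .
\end{gather*}
For $\lambda=(1^{N-m},0^m)$ the eigenvalue (\ref{eigen}) is
$(q^{-1}-1)\epsilon_{N,m}$, with
$$
\epsilon_{N,m}=\sum_{i=1}^{N-m}\big(t^{i-1}-abcd\,t^{2N-i-1}\big)
=\frac{(1-t^{N-m})(1-abcd\,t^{N+m-1})}{1-t}.
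$$
By Proposition \ref{prop-Z}, $Z_{N,m}$ is $\cW$-invariant and contains
$\bz^\lambda$ with coefficient $1$. It remains to show that
$$
R:=(L_N-\epsilon_{N,m})\,Z_{N,m}
$$
vanishes. We fix $m$ and use induction on $N$. For $N=m$ we have
$Z_{m,m}=1$ and $\epsilon_{m,m}=0$, so let $N>m$.

\emph{$R$ is a Laurent polynomial.} It is $\cW$-invariant, and its
denominator divides $\Delta=\prod_i(z_i-z_i^{-1})\prod_{i<j}(u_i-u_j)$.
The Laurent polynomial $\Delta R$ changes sign under every reflection in
$\cW$. It therefore vanishes at $z_i=\pm1$ and at $z_i=z_j^{\pm1}$, and is
divisible by $\Delta$.

\emph{$R$ is constant.} Let $z_N\to\infty$. For $i<N$, the factor $j=N$ of
$\phi_i(z_i^{\pm1})$ tends to $t$. Also
$$
\frac{\phi_N(z_N^{-1})}{z_N}\to1,\qquad
\frac{\phi_N(z_N)}{z_N}\to-abcd\,t^{2N-2},
$$
and by (\ref{dZ}), $Z_{N,m}-u_NZ_{N-1,m}$ does not depend on $z_N$. Since
$\epsilon_{N,m}=1-abcd\,t^{2N-2}+t\,\epsilon_{N-1,m}$, we obtain
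$$
\lim_{z_N\to\infty}\frac{R}{z_N}
=t\,(L_{N-1}-\epsilon_{N-1,m})\,Z_{N-1,m}=0
$$
by the induction hypothesis. So $R$ contains no positive power of $z_N$.
Being $\cW$-invariant, it is constant.

\emph{The constant is zero.} Put $\bz=\zeta_N$, where no denominator
vanishes. For $i<N$ the factor $1-tz_i/z_{i+1}$ is zero, and it occurs
both in $\phi_i(z_i)$ and in $\phi_{i+1}(z_{i+1}^{-1})$. The factor
$1-a/z_1$ of $\phi_1(z_1^{-1})$ is zero as well. Only $\phi_N(x)$ with
$x=z_N=at^{N-1}$ is left, and its products telescope:
$$
\prod_{j<N}\frac{1-txz_j}{1-xz_j}=\frac{1-x^2}{1-ax},\qquad
\prod_{j<N}\frac{1-tx/z_j}{1-x/z_j}=\frac{1-t^N}{1-t}.
$$
Using (\ref{dZ}) once more,
$$
R=\frac{1-t^N}{1-t}\,\frac{(1-bx)(1-cx)(1-dx)}{x}\,Z_{N-1,m}(\zeta_{N-1})
-\epsilon_{N,m}\,Z_{N,m}(\zeta_N).
$$
This is zero, because (\ref{eval}) gives
\[
\frac{Z_{N,m}(\zeta_N)}{Z_{N-1,m}(\zeta_{N-1})}
=\frac{1-t^N}{1-t^{N-m}}\,
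\frac{(1-bx)(1-cx)(1-dx)}{x\,(1-abcd\,t^{N+m-1})}.\qedhere
\]
\end{proof}

The same polynomial also counts first class particles. Let ${\bullet}(w)$
be their number in $w$, and put
$Z_{N,m}(\xi;\bz)=\sum_{w\in\cQ(N,m)}\xi^{{\bullet}(w)}\psi_w(\bz)$.

\begin{theorem}\label{th-xi}
We have
$$
Z_{N,m}(\xi^2;\bz)=\xi^{N-m}\,
P_{(1^{N-m},0^m)}(\xi\bz;\,\xi a,\xi b,\xi^{-1}c,\xi^{-1}d).
$$
\end{theorem}

\begin{proof}
The substitution
$(\bz,a,b,c,d)\mapsto(\xi\bz,\xi a,\xi b,\xi^{-1}c,\xi^{-1}d)$ leaves $G$
unchanged and multiplies $X_p$ by $\xi^p$. It therefore multiplies
$\psi_w$ by $\xi^{w_1+\dots+w_N}=\xi^{2{\bullet}(w)-(N-m)}$. Sum over $w$
and apply Theorem \ref{th-P}.
\end{proof}

\section{Density and current}\label{sec-current}

Let the parameters now take real values for which all the rates are
positive, with $abcd\,t^r\ne1$ for $2m\le r<N+m$. Formula (\ref{psi}) has
no pole there, since it involves only the values $G(n,m)$ with
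$m\le n\le N$. Write $\one=(1,\dots,1)$. Expanding
$\cS_1\Psi_{N,m}=\Psi_{N,m}$ to first order by means of (\ref{deriv})
gives $\cM\Psi_{N,m}(\one)=0$. Moreover $\Psi_{N,m}(\one)\ne0$: this
follows by induction on $N$ from $\psi_{\ast^m}=1$ and the first of
eqs.~(\ref{rec}), as $(1-a)(1-b)\ne0$. The chain is irreducible, so
$Z_{N,m}(\one)\neq0$ and the stationary probability of $w$ is
$\psi_w(\one)/Z_{N,m}(\one)$.

We thus recover the expressions of \cite{Can} for the mean density of
first class particles and, when $N>m$, for the current:
\begin{gather*}
\rho^\bullet_{N,m}=\frac1N\,\frac{\partial}{\partial\xi}
\log Z_{N,m}(\xi;\one)\Big|_{\xi=1},\\
J_{N,m}=\sum_{w\in\cQ(N-1,m)}
\frac{\alpha\,\psi_{\circ w}(\one)-\gamma\,\psi_{\bullet w}(\one)}
{Z_{N,m}(\one)}
=(t^{1/2}-t^{-1/2})\,\frac{Z_{N-1,m}(\one)}{Z_{N,m}(\one)} .
\end{gather*}
The last equality is again the first of eqs.~(\ref{rec}).

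\section{Conclusion}

The partition function of the open 2ASEP is a Macdonald-Koornwinder
polynomial because of the two properties (\ref{dZ}) and (\ref{eval}). Both
are visible in the product formula (\ref{psi}), and they are what
Koornwinder's difference equation demands at $z_N=\infty$ and at
$\bz=\zeta_N$. The argument relies on $Z_{N,m}$ having degree at most one
in each $z_i+z_i^{-1}$. It covers every sector of the model of \cite{Can},
but not the models with more species treated in \cite{CGGW}, whose
partitions have several columns.

\appendix

\section{Koornwinder and Macdonald-Koornwinder polynomials}\label{app}

We recall the two characterizations that serve as definitions. They are
the only facts about these polynomials used above.

\subsection{Non-symmetric Koornwinder polynomials}

Let $\bs_0^{(q)}$ be the substitution $z_1\mapsto q/z_1$. Up to scalar
factors, Noumi's operators \cite{Nou} on Laurent polynomials
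are\footnote{The sign in $T_N$ is the usual one, as in \cite{CGGW,FV}. The
arXiv text of \cite{Can} prints the opposite sign.}
\begin{equation}\label{noumi}
\begin{split}
T_0&=-\frac{ab}{q}+\frac{(z_1-a)(z_1-b)}{z_1^2-q}\,(\bs_0^{(q)}-1),\\
T_i&=t+\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}\,(\bs_i-1)\qquad(0<i<N),\\
T_N&=-cd+\frac{(1-cz_N)(1-dz_N)}{1-z_N^2}\,(\bs_N-1).
\end{split}
\end{equation}
They are invertible, and one sets
\begin{equation}\label{Y}
Y_i=(T_i\cdots T_{N-1})(T_N\cdots T_1T_0)(T_1^{-1}\cdots T_{i-1}^{-1}),
\qquad1\le i\le N.
\end{equation}
For $\mu\in\bZ^N$ let $\mu^+$ be the decreasing rearrangement of
$(|\mu_1|,\dots,|\mu_N|)$, and let $<$ be the dominance order, given by
comparison of partial sums. Write $\nu\prec\mu$ if $\nu^+<\mu^+$, or if
$\nu^+=\mu^+$ and $\nu<\mu$. The polynomial $E_\mu$ is the unique common
eigenfunction of $Y_1,\dots,Y_N$ of the form
\begin{equation}\label{defE}
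\bz^\mu+\sum_{\nu\prec\mu}c_\nu\,\bz^\nu ,
\end{equation}
see \cite{Sahi,Sto}.

\subsection{Macdonald-Koornwinder polynomials}

With $\tau_i$ the shift $z_i\mapsto qz_i$, Koornwinder's operator
\cite{Koo} is
\begin{equation}\label{koorn}
\cD=\sum_{i=1}^N\Big(\Phi_i(z_i)(\tau_i-1)
+\Phi_i(z_i^{-1})(\tau_i^{-1}-1)\Big),
\end{equation}
where
$$
\Phi_i(x)=\frac{(1-ax)(1-bx)(1-cx)(1-dx)}{(1-x^2)(1-qx^2)}
\prod_{j\ne i}\frac{(1-txz_j)(1-tx/z_j)}{(1-xz_j)(1-x/z_j)} .
$$
For a partition $\lambda$ with at most $N$ parts,
$P_\lambda=P_\lambda(\bz;a,b,c,d)$ is the unique $\cW$-invariant Laurent
polynomial in which $\bz^\lambda$ has coefficient $1$ and which satisfies
$\cD P_\lambda=d_\lambda P_\lambda$, with
\begin{equation}\label{eigen}
d_\lambda=\sum_{i=1}^N\Big(q^{-1}abcd\,t^{2N-i-1}(q^{\lambda_i}-1)
+t^{i-1}(q^{-\lambda_i}-1)\Big).
\end{equation}

\end{document}
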